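\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{rems}[teo]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Spec}{\operatorname{Spec}}
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\title{Invariant deformations of cones of primitive vectors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansou proved that the invariant Hilbert scheme of the cone of primitive
vectors of a simple module is either a reduced point or an affine line, and he
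listed the modules for which it is a line. We give a short proof of this
theorem that uses only highest weight theory. Over any base ring, a family of
deformations meets a fixed affine subspace in exactly one point, and the points
obtained are characterized by one condition for each simple root. Solving these
conditions gives the list, the scheme structure and the universal families.
\end{abstract}

\section*{Introduction}

Let $V=V(\lambda)$ be a simple module for a complex connected reductive group
$G$, and let $C_\lambda=\overline{G\cdot v_\lambda}$ be its cone of primitive
vectors. The closed $G$-stable subschemes of $V$ that have the same
multiplicities as $C_\lambda$ are the points of a scheme $H_\lambda$, an
instance of the invariant Hilbert scheme of Alexeev and Brion \cite{AB}.

Jansou determined $H_\lambda$ in \cite{J}. His proof starts from the
construction of the Hilbert scheme, makes it affine by a contracting
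$\mathbb G_m$-action, and computes the tangent space at $C_\lambda$ from a
formula of \cite{AB} and a list of 34 cases. To rule out a non-reduced point, it
then takes deformations from Akhiezer's two-orbit varieties \cite{Ak} and from
the simple Jordan algebras.

Later work treats more general cones. Bravi and Cupit-Foutou \cite{BCF} shorten
part of the tangent space computation, but they also call on Jansou's theorem,
and their deformations come from wonderful varieties. Bravi and Van Steirteghem
\cite{BVS} treat free weight monoids, using the classification of wonderful
varieties. Avdeev and Cupit-Foutou \cite{ACF} compute the tangent space for all
saturated monoids without such a classification; one must then still decide
whether tangent vectors extend to deformations. Cupit-Foutou \cite{CF} sets up
an obstruction theory for this kind of question.

Here we compute the functor $H_\lambda$ itself. We show that a family over a
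ring $A$ amounts to a vector
\[
x=v_\lambda+y+z\in A\otimes V,\qquad y\text{ of weight }0,\quad
z\text{ of weight }-\lambda,
\]
in a fixed slice, such that every simple root vector acts on $x$ as some
combination of negative root vectors does (Proposition \ref{main}). This one
statement replaces the construction of the Hilbert scheme, the
$\mathbb G_m$-action and the tangent space formula. It also replaces the
geometric classifications, because the equations can be solved by hand (\S3).
What remains of the case analysis is an inspection of the dominant roots (\S2).

Several ingredients are borrowed, and are reproved below. Lemma \ref{slice} is
the local structure theorem of Brion, Luna and Vust \cite{BLV} for a simple
module. Lemma \ref{inv} is essentially Lemma 1.4 of \cite{J}. The role of the
weights $0$ and $-\lambda$, the decomposition $\sigma=\alpha+\beta$ of \S2.1,
the treatment of non-simple groups, and the count of \S2.2 for the adjoint
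module come from \cite[\S1.3]{J}. Reducing to a dominant root $\beta$ is a device
found in \cite[\S3]{BVS}; see also \cite[\S3]{ACF}. Describing a generic
stabilizer by deformed root vectors goes back at least to Brion \cite{Br}, and
Zhou \cite{Z} has recently used deformed simple root vectors for model
varieties. The contribution of this note is Proposition \ref{main} and its use
for both uniqueness and existence. The non-invariant deformations studied in
\cite[\S3]{J} are not considered.

\section{The invariant Hilbert scheme as a set of vectors}

\subsection{Notation and main result}

All schemes and algebras are over $\C$. Fix a Borel subgroup $B$ of $G$ and a
maximal torus $T\subset B$, and let $B^-=TU^-$ be the opposite Borel subgroup.
Write $\g$ and $\bb^-$ for the Lie algebras of $G$ and $B^-$. Let $R$ be the set
of roots, $S$ the set of simple roots, and $e_\beta$ a generator of the root
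space $\g_\beta$. Weights carry a scalar product invariant under the Weyl group.
Simple roots $\alpha_i$, fundamental weights $\omega_i$ and coordinates
$\epsilon_i$ are as in \cite{Bou}. The weight spaces of a $T$-module $M$ are
written $M_\mu$.

Fix a dominant weight $\lambda\ne0$. Let $v_\lambda$ be a highest weight vector
of $V=V(\lambda)$, and let $f\in V^*$ be the vector of weight $-\lambda$ with
$f(v_\lambda)=1$. It is fixed by $U^-$. Recall that a weight $\mu$ of $V$
satisfies $|\mu|\le|\lambda|$, with equality only if it is conjugate to
$\lambda$, in which case $\dim V_\mu=1$.

For a commutative algebra $A$, put $A[V]=A\otimes\operatorname{Sym}V^*$. A
\emph{family} over $A$ is a closed $G$-stable subscheme
$X\subset\Spec A\times V$ whose algebra has the form
\[
\Ocal(X)\simeq\bigoplus_{d\ge0}F_d\otimes V(d\lambda)^*,
\]
where the $F_d$ are invertible $A$-modules. Let $H_\lambda(A)$ be the set of
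families over $A$. Families over an arbitrary scheme are obtained by gluing, so
this functor determines the scheme $H_\lambda$ of \cite{J}. We do not assume
that it is representable.

\begin{teo}[Jansou]\label{thm}
The scheme $H_\lambda$ is the affine line if the image of $G$ in
$\operatorname{GL}(V)$ is semisimple and, up to diagram automorphisms, its type
and the weight $\lambda$ are in one of the following lists.
\begin{itemize}
\item[(I)] $\lambda=\omega$, where $\omega$ is one of
\[
\begin{array}{c|c|c|c}
A_1 & A_1\times A_1 & B_n\ (n\ge2),\ D_n\ (n\ge3),\ G_2 & B_3\\ \hline
2\omega_1 & (\omega_1,\omega_1) & \omega_1 & \omega_3
\end{array}
\]
\item[(II)] $\lambda=2\omega$, with $\omega$ as in (I).
\item[(III)] $\lambda=\omega_1+\omega_n$ in type $A_n$ $(n\ge2)$,
$\lambda=\omega_2$ in type $C_n$ $(n\ge3)$, or $\lambda=\omega_4$ in type $F_4$.
\end{itemize}
In all other cases $H_\lambda$ is a reduced point.
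\end{teo}

\begin{rems}
(1) The three lists are disjoint. Together they are the cases (H1)--(H9) of
\cite[Th\'eor\`eme 1.1]{J}; passing to the image of $G$ accounts for the cases
obtained there by factorization. Since $H_\lambda$ depends only on this image,
we assume that $G$ acts faithfully on $V$.

(2) The weight $\lambda=0$ is tacitly excluded in \cite{J}; it gives
$H_0=V(0)$. If $\lambda\ne0$ and $\dim V=1$, then $A[V]=A[f]$, and by the next
lemma the only family is $\Spec A\times V$. After that lemma we therefore assume
$\dim V>1$.
\end{rems}

\subsection{A slice for the families}

In this section we show that a family is determined by one of its points, and
we say which points occur.

\begin{lem}\label{inv}
A closed $G$-stable subscheme $X\subset\Spec A\times V$ is a family if and only
if $1,f,f^2,\dots$ is a basis of the $A$-module $\Ocal(X)^{U^-}$.
\end{lem}

\begin{pf}
The multiplicity module of $V(\mu)^*$ in $\Ocal(X)$ is the space of
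$U^-$-invariants of weight $-\mu$, so the condition is sufficient. Conversely,
let $X$ be a family. We must show that $f^d$ generates $F_d$, and for this we
may assume that $A$ is a field. If $f^d=0$, all $G$-translates of $f$ are
nilpotent. They span $V^*$, so $\Ocal(X)$ is finite-dimensional over $A$, which
is false.
\end{pf}

Put
\[
\Phi=\{\beta\in R\mid(\lambda,\beta)>0\},\qquad
\n=\bigoplus_{\beta\in\Phi}\g_{-\beta},\qquad
W=\{w\in V\mid f(\g w)=0\}.
\]
The group $N=\exp\n$ is the unipotent radical of the parabolic subgroup $Q$ that
stabilizes $\C f$. The vectors $v_\lambda$ and $e_{-\beta}v_\lambda$
($\beta\in\Phi$) form a basis of $\g v_\lambda$. Likewise $f$ and the $e_\beta f$
($\beta\in\Phi$) form a basis of $\g f$. The pairing between these bases is
diagonal and nondegenerate, since $\lambda([e_\beta,e_{-\beta}])\ne0$. As $W$ is
the annihilator of $\g f$, we obtain
\begin{equation}\label{dec}
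V=\C v_\lambda\oplus\n v_\lambda\oplus W,\qquad \ker f=\n v_\lambda\oplus W .
\end{equation}
The space $W$ is stable under $Q$, hence under $T$ and under $e_\gamma$ for
$\gamma\in S\setminus\Phi$. By \eqref{dec}, $W_0=V_0$ unless $\lambda$ is a
root, and $W_{-\lambda}=V_{-\lambda}$ unless $2\lambda$ is a root.

\begin{lem}\label{slice}
The action map $N\times(\C^*v_\lambda+W)\to\{v\in V\mid f(v)\ne0\}$ is an
isomorphism.
\end{lem}

\begin{pf}
By homogeneity it suffices to show that the polynomial map
\[
\n\oplus W\to\ker f,\qquad(\xi,w)\mapsto\exp(\xi)(v_\lambda+w)-v_\lambda
\]
is an isomorphism. Its differential at $0$ is bijective by \eqref{dec}. Give
$\g_{-\beta}$ the degree $\operatorname{ht}(\beta)$ and $V_\mu$ the degree
$\operatorname{ht}(\lambda-\mu)$, where $\operatorname{ht}$ is the height. The
map then induces a graded homomorphism of positively graded polynomial rings
that is bijective on the cotangent spaces at $0$. Such a homomorphism is
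surjective by induction on the degree, and injective because the two rings have
the same dimension.
\end{pf}

Call a vector $x\in A\otimes V$ \emph{admissible} if
\[
x=v_\lambda+y+z\quad\text{with }y\in A\otimes W_0,\ z\in A\otimes W_{-\lambda},
\qquad\text{and}\qquad
e_\alpha x\in(A\otimes\n)\,x\ \text{ for all }\alpha\in S.
\]
For instance, $v_\lambda$ is admissible.

\begin{prop}\label{main}
A family $X$ over $A$ meets $\Spec A\times(v_\lambda+W)$, scheme-theoretically,
in a single $A$-point $x$. The map $X\mapsto x$ is a bijection, natural in $A$,
from $H_\lambda(A)$ onto the set of admissible vectors. The family corresponding
to $x$ has ideal
\[
I_x=\{\varphi\in A[V]\mid\varphi(bx)=0\text{ for all }b\in B^-\}.
\]
\end{prop}

\begin{pf}
\emph{From a family to a vector.} The $N$-invariants of a simple $G$-module form
a simple $Q/N$-module. In $V(d\lambda)^*$ they contain the lowest weight line,
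which is $Q$-stable, so they are equal to it. Hence
$\Ocal(X)^N=\Ocal(X)^{U^-}$, and by Lemma \ref{inv} this is the polynomial ring
$A[f]$.

Let $Y$ be the intersection of $X$ with $\Spec A\times(\C^*v_\lambda+W)$. By
Lemma \ref{slice}, the open subscheme $X_f$ of $X$ where $f$ is invertible is
isomorphic to $N\times Y$. Thus
\[
\Ocal(Y)=\Ocal(X_f)^N=A[f,f^{-1}].
\]
Setting $f=1$, we see that $X$ meets $\Spec A\times(v_\lambda+W)$ in a single
$A$-point $x$, and that $n\mapsto nx$ identifies $\Spec A\times N$ with
$X\cap\{f=1\}$. The formation of $x$ commutes with base change.

The subgroup $\ker\lambda$ of $T$ preserves $X$ and $v_\lambda+W$, so it fixes
$x$. The weights occurring in $x$ therefore lie in $\mathbb Z\lambda$. By length
they are among $\lambda,0,-\lambda$, so $x=v_\lambda+y+z$ as required. For
$\alpha\in S$ we have $f(e_\alpha x)=0$ by the definition of $W$. Hence
$x+\varepsilon e_\alpha x$ is a point of $X\cap\{f=1\}$ with values in
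$A[\varepsilon]/(\varepsilon^2)$, and it reduces to $x$. It is thus of the form
$(1+\varepsilon\xi)x$ with $\xi\in A\otimes\n$, and $x$ is admissible.

\smallskip
\emph{From a vector to a family.} Let $x$ be admissible. The ideal $I_x$ is
$B^-$-stable, so for $\varphi\in I_x$ the differential $d\varphi_x$ vanishes on
$(A\otimes\bb^-)x$. This module contains $e_\alpha x$ for every $\alpha\in S$.
Put $\mathfrak p=\bb^-\oplus\g_\alpha$. Then all functions in
$\mathfrak p\cdot I_x$ vanish at $x$. Since $\alpha$ is simple, $\mathfrak p$ is
stable under $B^-$. So $\mathfrak p\cdot I_x$ is $B^-$-stable, and its elements
vanish on all of $B^-x$. Thus $e_\alpha I_x\subset I_x$. As $\bb^-$ and the
$e_\alpha$ generate $\g$, the ideal $I_x$ is $G$-stable.

Let $\varphi\ne0$ be a $U^-$-invariant of weight $-\mu$ in $A[V]/I_x$. Then
$\mu$ is dominant, and $\varphi(bx)=\mu(b)\varphi(x)$ for $b\in B^-$. In
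particular $\varphi(x)\ne0$. Since $\ker\lambda$ fixes $x$, we get
$\mu=d\lambda$ for an integer $d$, and $d\ge0$ because $\mu$ is dominant and
$\Phi\neq\emptyset$. Now $\varphi-\varphi(x)f^d$ vanishes on $B^-x$, so
$\varphi=\varphi(x)f^d$. The $f^d$ are linearly independent over $A$, because
they have distinct weights and $f(x)=1$. By Lemma \ref{inv}, $I_x$ defines a
family. This family contains $x$, so $x$ is its associated vector.

Finally, let $X$ be any family with vector $x$. Its ideal lies in $I_x$, and the
surjection $\Ocal(X)\to A[V]/I_x$ is bijective on $U^-$-invariants by Lemma
\ref{inv}. Its kernel is a $G$-module with no nonzero $U^-$-invariant, so it is
zero.
\end{pf}

\subsection{The linear part of the equations}

For $\mu\in\{0,-\lambda\}$ put
\[
E_\mu=\{w\in W_\mu\mid e_\alpha w\in\n v_\lambda\text{ for all }\alpha\in S\}.
\]
(Taking $A=\C[\varepsilon]/(\varepsilon^2)$ in Proposition \ref{main} shows that
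$E_0\oplus E_{-\lambda}$ is the tangent space to $H_\lambda$ at $C_\lambda$.)
We note that
\begin{equation}\label{levi}
e_\gamma E_0=0\quad\text{and}\quad e_\gamma V_{-\lambda}=0
\qquad\text{for }\gamma\in S\setminus\Phi .
\end{equation}
Indeed $e_\gamma E_0\subset W\cap\n v_\lambda=0$, and
$|\gamma-\lambda|>|\lambda|$.

\begin{lem}\label{lin}
If $x=v_\lambda+y+z$ is admissible, then $y\in A\otimes E_0$. If
$v_\lambda+y+z'$ is also admissible, then $z-z'\in A\otimes E_{-\lambda}$.
\end{lem}

\begin{pf}
Let $\alpha\in S$ and write $e_\alpha x=\xi x$ with $\xi\in A\otimes\n$. Let
$\xi_k$ be the component of $\xi$ of weight $\alpha-k\lambda$. It is zero for
$k\le0$, since the weights of $\n$ have negative scalar product with $\lambda$.
Comparing the components of weights $\alpha$ and $\alpha-\lambda$ gives
\[
e_\alpha y=\xi_1v_\lambda,\qquad e_\alpha z=\xi_1y+\xi_2v_\lambda .
\]
The first equation gives $y\in A\otimes E_0$, and shows that $y$ determines
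$\xi_1$. Subtracting the second equation for $z'$ from that for $z$ then gives
$e_\alpha(z-z')\in A\otimes\n v_\lambda$.
\end{pf}

\section{Computation of the spaces $E_0$ and $E_{-\lambda}$}

This part is devoted to the following statement.

\begin{prop}\label{tan}
(a) $E_{-\lambda}=0$ unless $\lambda$ is in list (I).\\
(b) $E_0=0$ unless $\lambda$ is in list (II) or (III).\\
(c) $\dim E_0\le1$ in list (II), and $\dim E_0=1$ in list (III).
\end{prop}

If $2\lambda$ is a root, then $V_{-\lambda}=\g_{-2\lambda}v_\lambda$, so
$E_{-\lambda}=0$. It therefore suffices to treat $E_\mu$ when $\lambda-\mu$ is
not a root (\S2.1), and $E_0$ when $\lambda$ is a root (\S2.2).

\subsection{Case where $\lambda-\mu$ is not a root}

\begin{lem}\label{roots}
Let $\mu\in\{0,-\lambda\}$ and $\sigma=\lambda-\mu$. If $E_\mu\ne0$ and $\sigma$
is not a root, then $\sigma=2\omega$ with $\omega$ in list (I).
\end{lem}

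\begin{pf}
Let $0\ne w\in E_\mu$. Since $G$ acts faithfully, $\lambda$ is nonzero on every
simple factor of $\g$, so $w$ is not a highest weight vector for any of them.
Each irreducible component of $R$ therefore contains a simple root $\alpha$ with
$0\ne e_\alpha w\in\n v_\lambda$. Comparing weights, we get
\[
\sigma=\alpha+\beta\qquad\text{with }\beta\in\Phi .
\]
In particular the centre of $\g$ acts trivially on $V$, so $G$ is semisimple.

Suppose that $R$ is reducible. As $\sigma$ is nonzero on every component, there
are exactly two components, and $\alpha$ and $\beta$ lie in different ones. So
the part of $\sigma$ in each component is a simple root, and it is dominant.
This forces type $A_1\times A_1$ and $\sigma=2(\omega_1,\omega_1)$.

Suppose that $R$ is irreducible. Since $\alpha+\beta$ is not a root,
$(\beta,\alpha)\ge0$. For any other simple root $\gamma$,
\[
(\beta,\gamma)=(\sigma,\gamma)-(\alpha,\gamma)\ge0,
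\]
and the inequality is strict if $\gamma$ is adjacent to $\alpha$ in the Dynkin
diagram. Thus \emph{$\beta$ is a dominant root, and it is orthogonal to no
neighbour of $\alpha$.}

By \cite[Planches I--IX]{Bou}, the dominant roots are $\omega_1+\omega_n$ in
$A_n$; $\omega_2$ in $B_n$ ($n\ge3$), $C_n$ ($n\ge2$) and $D_n$ ($n\ge4$);
$\omega_1$ in $B_n$; $2\omega_1$ in $C_n$; and, in the exceptional types,
fundamental weights of end nodes. If $\beta$ is a multiple of $\omega_i$ and the
rank is at least $2$, then $\alpha$ must be an end node adjacent to $\alpha_i$.
If $\alpha_i$ is itself an end node, this forces rank $2$. Up to diagram
automorphisms, the possibilities are therefore:
\[
\begin{array}{l|c|c|l}
\text{type}&\beta&\alpha&\alpha+\beta\\ \hline
A_1&2\omega_1&\alpha_1&4\omega_1\\
A_3&\omega_1+\omega_3&\alpha_2&2\omega_2\\
C_2&2\omega_1&\alpha_2&2\omega_2\\
B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2&\omega_2&\alpha_1&2\omega_1\\
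B_3&\omega_2&\alpha_3&2\omega_3\\ \hline
C_n\ (n\ge2)&\omega_2&\alpha_1&2\omega_1\ \text{(a root)}\\
C_3&\omega_2&\alpha_3&2\omega_3-\omega_2\ \text{(not dominant)}\\
G_2&\omega_1&\alpha_2&2\omega_2-2\omega_1\ \text{(not dominant)}\\
A_2&\omega_1+\omega_2&\alpha_1&3\omega_1
\end{array}
\]
With $A_3=D_3$ and $C_2=B_2$, the first five rows give the weights $2\omega$ for
$\omega$ in list (I) with $R$ irreducible. The next three rows contradict the
hypotheses. In the last row $\sigma/2$ is not a weight, so $\mu=0$ and
$V=S^3\C^3$. The line $V_0$ is spanned by the product of the three basis
vectors. It is not killed by $e_{\alpha_2}$, so $E_0=0$ by \eqref{levi}.
\end{pf}

The first five rows, together with the case $A_1\times A_1$, also show the
following for $\omega$ in list (I):
\begin{equation}\label{quad}
2\omega\notin R,\qquad\text{and}\qquad
2\omega-\alpha\in\Phi\ \text{ for every }\alpha\in S\cap\Phi .
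\end{equation}
Here $\Phi$ is the same set for $\omega$ and for $2\omega$.

It remains to bound $\dim E_0$ when $\lambda=2\omega$. In type $A_1\times A_1$,
$V_0$ is a line. In the other types $S\cap\Phi$ consists of one root $\alpha$.
By \eqref{levi}, a vector of $E_0$ killed by $e_\alpha$ is killed by all simple
root vectors, so it is zero. Hence $e_\alpha$ embeds $E_0$ in the line
$\g_{\alpha-\lambda}v_\lambda$.

\subsection{Case where $\lambda$ is a root}

Now $\g$ is simple. The nonzero weights of $V$ are the roots of length at most
$|\lambda|$, each with multiplicity one, and $\dim V_0$ is the number of simple
roots among them. This is clear for the adjoint module. If $\lambda$ is a short
root of $B_n$, $C_n$, $F_4$, $G_2$, it follows from the dimensions $2n+1$,
$2n^2-n-1$, $26$, $7$ of $V$, since there are $2n$, $2n(n-1)$, $24$, $6$ short
roots. The injective map
\[
V_0\to\bigoplus_{\alpha\in S}V_\alpha,\qquad y\mapsto(e_\alpha y)_{\alpha\in S}
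\]
is therefore bijective.

We have $V_0=\g_{-\lambda}v_\lambda\oplus W_0$, and $\g v_\lambda$ is stable
under each $e_\alpha$. For $y\in W_0$ we have $f(e_\alpha y)=0$, so
$e_\alpha y\in\g v_\lambda$ is equivalent to $e_\alpha y\in\n v_\lambda$. The
preimage of $\bigoplus_\alpha(\g v_\lambda)_\alpha$ under the above map is thus
$\g_{-\lambda}v_\lambda\oplus E_0$. Hence
\[
1+\dim E_0=k,\qquad\text{where }
k=\#\{\alpha\in S\mid\lambda-\alpha\in\Phi\cup\{0\}\}.
\]
\begin{itemize}
\item Let $\lambda$ be the highest root. Then $\lambda+\alpha$ is never a root,
so a root $\alpha$ counted by $k$ satisfies $(\lambda,\alpha)>0$. There is only
one such simple root, except in type $A_n$ with $n\ge2$. In that type $\alpha_1$
and $\alpha_n$ both count, and $k=2$.
\item Let $\lambda$ be short. A root counted by $k$ is a weight of $V$, so it is
short. Hence $k\le1$ in types $B_n$ and $G_2$. In type $C_n$ with $n\ge3$, where
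$\lambda=\epsilon_1+\epsilon_2$, the roots that count are $\alpha_1$ and
$\alpha_2$. In type $F_4$, where $\lambda=\epsilon_1$, they are
$\alpha_3=\epsilon_4$ and
$\alpha_4=\frac12(\epsilon_1-\epsilon_2-\epsilon_3-\epsilon_4)$. In both types
$k=2$.
\end{itemize}
So $\dim E_0=1$ in list (III), and $E_0=0$ for the other dominant roots. This
completes the proof of Proposition \ref{tan}.\hfill$\Box$

\section{Construction of the universal families}

For each weight in the three lists we now write down an admissible vector $x(t)$
over $\C[t]$. In each case we find elements $\xi_\alpha\in\n$ such that
\begin{equation}\label{stab}
(e_\alpha-t\xi_\alpha)\,x(t)=0\qquad\text{for all }\alpha\in S .
\end{equation}
All the modules in the lists are self-dual. So $-\lambda$ is the lowest weight
of $V$; let $v_{-\lambda}$ be a nonzero vector of this weight. Then
\begin{equation}\label{low}
\n v_{-\lambda}=0,\qquad V_{\alpha-\lambda}=\C\,e_\alpha v_{-\lambda}
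\quad(\alpha\in S).
\end{equation}
In none of the lists is $2\lambda$ a root, so $v_{-\lambda}\in W$.

\subsection{List (I)}

Put $x(t)=v_\lambda+tv_{-\lambda}$. For $\alpha\in S\setminus\Phi$ take
$\xi_\alpha=0$, by \eqref{levi}. For $\alpha\in S\cap\Phi$, the root
$\beta=2\lambda-\alpha$ lies in $\Phi$ by \eqref{quad}. So $e_{-\beta}v_\lambda$
is a nonzero vector of weight $\alpha-\lambda$. By \eqref{low}, some
$\xi_\alpha\in\g_{-\beta}$ satisfies
$\xi_\alpha v_\lambda=e_\alpha v_{-\lambda}$, and \eqref{stab} follows.

\subsection{List (II)}

Let $\lambda=2\omega$. Let $p:V(\omega)\otimes V(\omega)\to V$ be the map of
$\g$-modules that sends $v_\omega\otimes v_\omega$ to $v_\lambda$. Put
\[
x(t)=p\big((v_\omega+tv_{-\omega})\otimes(v_\omega+tv_{-\omega})\big)
=v_\lambda+ty+t^2z .
\]
The relations \eqref{stab} found in \S3.1 for $v_\omega+tv_{-\omega}$ pass to
$x(t)$. Since $\lambda$ is not a root, $y\in V_0=W_0$, so $x(t)$ is admissible.

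The vector $z=p(v_{-\omega}\otimes v_{-\omega})$ is a nonzero multiple of a Weyl
group translate of $v_\lambda$, so $z\neq0$. If $y$ were zero, Lemma \ref{lin}
applied to $x(1)$ and $v_\lambda$ would put $z$ in $E_{-\lambda}$, which is zero
by Proposition \ref{tan}. Hence $y\ne0$.

\subsection{List (III)}

In types $C_n$ and $F_4$ the set $S\cap\Phi$ consists of one root $\alpha$.
Choose $0\ne y\in E_0$, and write $e_\alpha y=\xi_\alpha v_\lambda$ with
$\xi_\alpha\in\g_{\alpha-\lambda}\subset\n$. The vector $\xi_\alpha y$ has weight
$\alpha-\lambda$, so by \eqref{low} it equals $e_\alpha z$ for some
$z\in V_{-\lambda}$. Put $x(t)=v_\lambda+ty+t^2z$. Since $\xi_\alpha z=0$,
\[
e_\alpha x(t)=t\,\xi_\alpha v_\lambda+t^2\xi_\alpha y=t\,\xi_\alpha x(t).
\]
The other simple root vectors kill $x(t)$ by \eqref{levi}.

In type $A_n$ we have $V=\mathfrak{sl}_m$ with $m=n+1\ge3$, and
$v_\lambda=e_{1m}$ in terms of matrix units. Let $(u_i)$ be the standard basis
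of $\C^m$, and let $x(t)$ be the traceless part of the rank one matrix
$(u_1+tu_m)\otimes(u_m^*+tu_1^*)$. Thus
\[
x(t)=e_{1m}+ty+t^2e_{m1},\qquad y=e_{11}+e_{mm}-\tfrac2m\,\mathrm{Id}\ne0 .
\]
Since $[e_{1m},y]=0$, we have $y\in W_0$. The matrices
\[
e_{12}-te_{m2},\qquad e_{i,i+1}\ \ (1<i<n),\qquad e_{nm}-te_{n1}
\]
kill both $u_1+tu_m$ and $u_m^*+tu_1^*$, so they commute with $x(t)$. As
$e_{m2}$ and $e_{n1}$ lie in $\n$, these are the relations \eqref{stab}.

\subsection{Conclusion}

\noindent{\bf Proof of Theorem \ref{thm}.} By Proposition \ref{main}, it is
enough to find all admissible vectors over an arbitrary algebra $A$. We use
Lemma \ref{lin} and Proposition \ref{tan}.

If $\lambda$ is in none of the lists, then $E_0=E_{-\lambda}=0$. The only
admissible vector is $v_\lambda$, and $H_\lambda=\Spec\C$.

If $\lambda$ is in list (I), then $E_0=0$. Every admissible vector is therefore
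$v_\lambda+av_{-\lambda}=x(a)$ for a unique $a\in A$.

If $\lambda$ is in list (II) or (III), then $E_{-\lambda}=0$. The coefficient
$y$ of $t$ in $x(t)$ is nonzero and lies in $E_0$, so it spans $E_0$. The weight
zero component of an admissible vector $x$ is thus $ay$ for a unique $a\in A$,
and then $x=x(a)$ by Lemma \ref{lin}.

In all three lists, every $x(a)$ is admissible by \eqref{stab}. So
$a\mapsto x(a)$ is a bijection $A\to H_\lambda(A)$, natural in $A$, and
$H_\lambda\simeq\mathbb A^1$.\hfill$\Box$

\begin{rem}
The universal family over $\mathbb A^1=\Spec\C[t]$ has ideal $I_{x(t)}$, and its
fibre at $a$ is $\overline{B^-x(a)}$. The fibre at $0$ is $C_\lambda$, and no
other fibre is $G$-isomorphic to it. Indeed $V^*$ occurs once in the algebra of
each fibre, so a $G$-isomorphism between two fibres is the restriction of a
homothety of $V$, and homotheties preserve $C_\lambda$.
\end{rem}

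\end{document}
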